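# On the Existence of Stable Approximation Schemes for Coverage Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dynamic Max Cover, points are inserted and deleted, and an algorithm maintains $m$ ranges from a given family that together cover many points. A *stable approximation scheme* (SAS) maintains a $(1+\varepsilon)$-approximation with at most $k(\varepsilon)$ changes per update. Its running time is unrestricted.

We characterize the classes of range families, closed under taking subfamilies, that admit a SAS. The only obstruction is a coverage analogue of bounded-degree expanders. If a class excludes large expanders, then $O(1/\varepsilon)$ changes per update suffice for all sufficiently large $m$. Otherwise some fixed $\varepsilon$ forces more than $m/2$ changes for infinitely many $m$.

We also show that stability implies polynomial-time approximability when every range has a private point, as is the case for lines, circles and non-overlapping segments. If a SAS with stability $2^{O(1/\varepsilon^a)}$ exists for some $a<1$, then local search is a PTAS. The threshold $a=1$ is sharp. For every $a>1$ there is such a class with stability $2^{O(1/\varepsilon^a)}$ that has no PTAS, unless NP has randomized quasi-polynomial-time algorithms.

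## 1 Introduction

**Max Cover and stability.** Let $\mathcal R$ be a finite family of subsets of a ground set, called *ranges*, and let $P$ be a multiset of points of the ground set. Max Cover asks for at most $m$ ranges that cover as many points of $P$ as possible. In the dynamic problem, $\mathcal R$ and the *budget* $m$ are fixed, and $P$ starts empty and changes by single insertions and deletions. A deterministic algorithm is a *$k$-stable $\rho$-approximation* if it adds or removes at most $k$ ranges per update and always covers at least $\mathrm{opt}/\rho$ points. Following De Berg, Sadhukhan and Spieksma [5], a *SAS* for a class $\mathcal C$ of families is a $k(\varepsilon)$-stable $(1+\varepsilon)$-approximation for every $\varepsilon>0$, where $k(\varepsilon)$ depends neither on $\mathcal R\in\mathcal C$ nor on $m$.

De Berg and Sadhukhan [4] gave a SAS with stability $O(1/\varepsilon^3)$ for unit disks and other freely placed fat objects. They also used expander graphs to rule out a SAS for segments. Another source of schemes is local search: if a bounded-size swap improves every solution that is far from optimal, then one swap per update gives a SAS [4, 6]. Chaplick et al. [8] proved this property for Max Cover when certain exchange graphs have strongly sublinear separators, building on Mustafa and Ray [19]. See [20, 3] for geometric families with such separators.

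These results leave two basic questions open. Which coverage problems admit a SAS? And since a SAS may use unlimited computation, does its existence say anything about efficient algorithms?

**Which problems admit a SAS?** We answer the first question for all *hereditary* classes, that is, classes closed under taking subfamilies. Examples are all finite families of disks, of fat triangles, or of segments with a given bound on the number of crossings per segment.

An *expander* (Definition 2.1) is a bounded-degree instance with two disjoint solutions such that every mixture of them loses coverage in proportion to its distance from the nearer one. Theorem 3.2 states that a hereditary class admits a SAS if and only if it has no arbitrarily large expanders of any fixed degree. It also gives a gap: if stability $m/2$ is attainable for every $\varepsilon$ and large $m$, then so is stability $O(1/\varepsilon)$, with a constant independent of the class. For curves in the plane with boundedly many curves through any point, the criterion says that the intersection graphs exclude some $K_{t,t}$ (Corollary 3.3).

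**SAS versus PTAS.** De Berg, Sadhukhan and Spieksma [6] point out that a SAS need not yield a PTAS, because it may take exponential time to decide which small change to make. We show that for coverage problems the implication nevertheless holds up to a sharp threshold.

Call a point *private* to a range if no other range of the family contains it, and suppose that every range has a private point. This holds for lines, circles and non-overlapping segments. It also holds for the dual problem of hitting disks or rectangles with given candidate points. We prove that a SAS with stability $O(1/\varepsilon^a)$ forces local search with swaps of size $O(1/\varepsilon^a)$ to be a $(1+\varepsilon)$-approximation. Stability $2^{O(1/\varepsilon^a)}$ with $a<1$ still gives a local-search PTAS (Corollary 4.3). For $a>1$ it does not give a PTAS of any kind, under a standard complexity assumption (Theorem 5.3).

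**Related techniques.** Moving gradually between recomputed solutions is a known way to bound recourse; see [21, 22] and, for a model in which the sets arrive instead of the points, [9]. Our expanders are a worst-case form of the overlap gap property [11]. Section 2 uses a recursion in the style of expander decomposition [14] and the sampling of points familiar from streaming algorithms [17]. Section 4 is similar in spirit to the equivalence of gross substitutes and the single-improvement property [12], and to the derivation of local-search guarantees from rapid mixing [2]. Section 5 adapts the high-girth subgraphs of hypercubes of Moshkovitz and Shapira [18]. Levi et al. [16] found a related threshold for locally constructing sparse spanning subgraphs.

**Scope.** Points may occur more than once in $P$. Our schemes also work for an infinite family, such as all disks, whose finite subfamilies lie in the class. Our lower bound chooses a subfamily, so the characterization concerns the problem with a given set of candidate ranges. It does not classify problems in which objects may be placed freely. Finally, without private points a SAS with polynomial stability can exist although local search fails (Appendix B). We do not know whether some other PTAS must exist in that case.

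## 2 A Stable Approximation Scheme for classes without expanders

Throughout this section $\mathcal C$ is a hereditary class. For a family $X$, let $f_P(X)$ be the number of points of $P$ that it covers, counted with multiplicity. We drop the subscript when $P$ is clear.

**Definition 2.1.** A *$\Delta$-expander of order $n\ge2$* is a triple $(A,B,P)$, where $A$ and $B$ are disjoint families of $n$ ranges each and $P$ is a multiset covered by $A\cup B$, with the following properties.

(i) Each range of $A\cup B$ contains at most $\Delta$ points of $P$, and each point of $P$ lies in at most $\Delta$ of these ranges.

(ii) Each $X\subset A\cup B$ with $|X|=n$, other than $A$ and $B$, satisfies
$$f(X)\le \min(f(A),f(B))-\min(|X\cap A|,|X\cap B|).$$

Let $N(\Delta)$ be the supremum of the orders of the $\Delta$-expanders with $A\cup B\in\mathcal C$, or $1$ if there are none.

For an example, take a $d$-regular bipartite graph with sides $A,B$ and second eigenvalue $\lambda$. Regard each edge as a point and each vertex as the range of its incident edges. A family $X$ of $n$ ranges covers $dn-e(X)$ points, where $e(X)$ counts the edges inside $X$. If $|X\cap B|=j$, the expander mixing lemma gives $e(X)\ge(d-\lambda)j(n-j)/n$. So (ii) holds if we take $\lceil 2/(d-\lambda)\rceil$ copies of each point. Bipartite expander graphs therefore give $O(1)$-expanders of unbounded order.

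**The algorithm.** We assume that $\varepsilon\le1/100$ and that $1/\varepsilon$ is an integer. A *transition* from $A$ to $B$ is a sequence of families that starts at $A$, ends at $B$, and in each step adds a range of $B\setminus A$ or removes a range of $A\setminus B$. It has at most $|A|+|B|$ steps.

We call $\mathcal C$ *$(n,\varepsilon)$-connected* if, for all $P$ and all $A,B$ with $|A|,|B|\le n$ and $A\cup B\in\mathcal C$, there is a transition whose members $X$ satisfy
$$|X|\le(1+\varepsilon)n\qquad\text{and}\qquad f(X)\ge\min(f(A),f(B))-4\varepsilon f(A\cup B).\tag{1}$$

The algorithm sets $n:=\lfloor m/(1+\varepsilon)\rfloor$, starts with the empty solution, and works in phases.

> **Algorithm Follow-Transitions** (called after each update to $P$)
>
> 1. If no phase is in progress, start one as follows.
>    - Let $A$ be the current solution, and let $v$ be the optimum for budget $n$.
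>    - Let $B$ be an inclusion-minimal family of at most $n$ ranges that covers $v$ points.
>    - Take a transition from $A$ to $B$ that satisfies (1). Split it evenly into $L:=\max(1,\lfloor\varepsilon v\rfloor)$ batches of steps.
> 2. Perform the next batch. If it is the last one, end the phase.

**Lemma 2.2.** *If $n\ge1/\varepsilon$ and $\mathcal C$ is $(n,\varepsilon)$-connected, then Follow-Transitions is a $(6/\varepsilon+2)$-stable $(1+20\varepsilon)$-approximation.*

The proof is routine and is given in Appendix A.

**Proof overview.** It remains to construct transitions. In a bounded-degree instance that is not an expander, some mixture of $A$ and $B$ is good, and we recurse on both sides of it. The loss at a split can be charged to the side that we do not enter, so it does not grow with the depth of the recursion. We then reduce an arbitrary instance to bounded degree by sampling the points and using $\varepsilon n$ spare ranges.

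**Instances of bounded degree.**

**Lemma 2.3.** *Let $A,B$ be disjoint families of $n$ ranges each with $A\cup B\in\mathcal C$, and let $P$ satisfy Definition 2.1(i). Then there is a transition whose members satisfy $|X|\le n$ and*
$$f(X)\ge\min(f(A),f(B))-n-\Delta N(\Delta).$$

*Proof.* We ignore points that $A\cup B$ does not cover, and use induction on $n$. If $n\le N(\Delta)$, then $f(A)\le\Delta N(\Delta)$ and the bound on $f(X)$ is trivial. In this case we remove all of $A$ and then add all of $B$.

Otherwise $(A,B,P)$ is not a $\Delta$-expander. So there is a family $Z\subset A\cup B$ of size $n$, with $j:=|Z\cap B|\in\{1,\dots,n-1\}$, such that
$$f(Z)>\min(f(A),f(B))-\min(j,n-j).$$
Apply induction to $A\setminus Z$ and $Z\setminus A$, which have $j$ ranges each, and to the points not covered by $A\cap Z$. Adding $A\cap Z$ to every member gives a transition from $A$ to $Z$. Its members have size at most $n$ and cover at least
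$$\min(f(A),f(Z))-j-\Delta N(\Delta)\ \ge\ \min(f(A),f(B))-(n-j)-j-\Delta N(\Delta)$$
points. Exchanging the roles of $j$ and $n-j$ gives a transition from $Z$ to $B$ with the same bounds. We concatenate the two. ∎

**Reducing the degree.**

**Lemma 2.4.** *The class $\mathcal C$ is $(n,\varepsilon)$-connected for every $n\ge N(1/\varepsilon^3)/\varepsilon^2$.*

*Proof.* Fix $A,B,P$, and discard the points that $A\cup B$ does not cover. If no point remains, we remove $A\setminus B$ and then add $B\setminus A$. Otherwise let $\Delta:=1/\varepsilon^3$ and $T:=n/\varepsilon^2$, and let $Q$ consist of $T$ independent uniform samples from $P$. By Hoeffding's inequality, a fixed $X\subseteq A\cup B$ violates
$$\left|\frac{f_Q(X)}{T}-\frac{f_P(X)}{|P|}\right|\le\varepsilon\tag{2}$$
with probability at most $2e^{-2n}$. There are at most $4^n$ such families and $2e^{-2n}4^n<1$. Hence we can fix $Q$ so that (2) holds for all of them.

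Start with $H=\emptyset$. While some range of $A\cup B$ contains more than $\Delta$ points of $Q$ not covered by $H$, add it to $H$. At the end $|H|\le T/\Delta=\varepsilon n$. Let $K:=H\cup(A\cap B)$. Then move ranges from the larger of $A\setminus K$ and $B\setminus K$ into $K$ until $A':=A\setminus K$ and $B':=B\setminus K$ have equal size. Now $K\cup A'=A\cup H$ or $K\cup B'=B\cup H$, and so
$$|K|+|A'|=|K|+|B'|\le(1+\varepsilon)n.$$

The points of $Q$ not covered by $K$ have at most $2n\Delta$ incidences with $A'\cup B'$. Hence at most $2n$ of them lie in more than $\Delta$ of these ranges. Let $Q'$ consist of the others. Lemma 2.3 applies to $(A',B',Q')$.

Our transition first adds $K\setminus A$, then follows the transition from $A'$ to $B'$ given by Lemma 2.3 while keeping $K$, and finally removes $K\setminus B$. All members have size at most $(1+\varepsilon)n$. In the first and last stage they contain $A$ or $B$, so they satisfy (1).

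For the middle stage, note that $f_Q(A)\le f_Q(K)+f_{Q'}(A')+2n$, and similarly for $B$. A member $K\cup X$ of this stage therefore satisfies
$$f_Q(K\cup X)\ \ge\ f_Q(K)+f_{Q'}(X)\ \ge\ \min(f_Q(A),f_Q(B))-3n-\Delta N(\Delta).$$
Both $3n$ and $\Delta N(\Delta)$ are at most $\varepsilon T$. Together with (2), this gives (1). ∎

When $m$ is too small for Lemma 2.4, we keep an optimal solution, which takes at most $2m$ changes per update. Rescaling $\varepsilon$ gives the following theorem.

**Theorem 2.5.** *Suppose that $N(\Delta)$ is finite for all $\Delta$. For every $\varepsilon\in(0,1]$ there is an $m_0=O\big(N(O(1/\varepsilon^3))/\varepsilon^2\big)$ such that $\mathcal C$ admits a $(1+\varepsilon)$-approximation with stability $O(1/\varepsilon)$ for $m\ge m_0$, and with stability $2m_0$ for $m<m_0$. All hidden constants are absolute.*

**Separators.** We will also need a sharper bound for classes with small separators. An *exchange graph* for disjoint families $A,B$ and a multiset $P$ is a bipartite graph with sides $A$ and $B$ such that every point of $P$ covered by both families lies in both endpoints of some edge.

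Let $s$ be a function for which $s(x)/\sqrt x$ is non-decreasing on $x\ge1$. A graph is *$s$-separable* if each subgraph, with $x\ge 1$ vertices say, has at most $s(x)$ vertices whose removal leaves two non-adjacent parts of at most $2x/3$ vertices each. The next lemma is proved in Appendix A.

**Lemma 2.6.** *If $(A,B,P)$ has an $s$-separable exchange graph, then there is a transition whose members satisfy $f(X)\ge\min(f(A),f(B))$ and $|X|\le\max(|A|,|B|)+O(s(|A|+|B|))$.*

If $A$ and $B$ are not disjoint, we first set aside their common ranges and the points that these cover. So a class in which $s$-separable exchange graphs always exist is $(n,\varepsilon)$-connected once $s(2n)/n$ is a sufficiently small multiple of $\varepsilon$. Lemma 2.2 now gives the following.

**Corollary 2.7.** *Such a class admits a SAS with stability $O(1/\varepsilon^2)$ if $s(x)=O(\sqrt x)$, and with stability $2^{O(1/\varepsilon^a)}$ if $s(x)=O\big(x/(2+\ln x)^{1/a}\big)$ for a constant $a>1$.*

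The first case includes all classes with planar exchange graphs, such as non-piercing regions [20].

## 3 Non-existence of SAS for classes with expanders

An expander makes it costly to move from $A$ to $B$, but we still have to force an algorithm to make this move. In a general class there may be no points that favor one side. We create them by deleting a few ranges from each side.

**Lemma 3.1.** *Let $(A,B,P)$ be a $\Delta$-expander of order $n\ge16\Delta$, and let $\varepsilon^*:=1/(1000\Delta^2)$. There are a family $\mathcal R\subset A\cup B$, a budget $m$ with $15n/16\le m\le n$, and a sequence of insertions on which every $(1+\varepsilon^*)$-approximation makes more than $n/2$ changes in some update. This holds even if the algorithm knows the sequence in advance.*

*Proof.* We write $f=f_P$. Replacing one range of $A$ by a range of $B$ loses at most $\Delta$ points, so Definition 2.1(ii) gives $f(A)-\Delta\le f(B)$. By symmetry, $|f(A)-f(B)|\le\Delta$.

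Let $s:=\lfloor n/(16\Delta)\rfloor$, so that $s\ge n/(32\Delta)$. Choose $S_A\subset A$ and $S_B\subset B$ with $s$ ranges each. Set
$$\mathcal R:=(A\setminus S_A)\cup(B\setminus S_B),\qquad m:=n-s.$$
Let $P_A$ consist of the points of $P$ not covered by $S_A$, and define $P_B$ likewise. For $X\subset\mathcal R$ with $|X|=m$, put
$$D_A(X):=f(A)-f(X\cup S_A),\qquad D_B(X):=f(B)-f(X\cup S_B).$$
Then $f_{P_A}(X)$ is a constant minus $D_A(X)$, and $f_{P_B}(X)$ is a constant minus $D_B(X)$. With $j:=|X\cap B|$, Definition 2.1(ii) yields
$$D_A(X)\ge\min(j,\,m-j+s),\qquad D_B(X)\ge\min(j+s,\,m-j).\tag{3}$$
The solution $A\setminus S_A$ has $D_A=0$ and $D_B\le\Delta+\Delta s\le n/8$. Symmetrically, $B\setminus S_B$ has $D_B=0$ and $D_A\le n/8$.

Let $M:=1000\Delta^2$. We insert $M$ copies of $P_A$ and then $M^2$ copies of $P_B$, one copy after another. We pad the algorithm's solution to a family $X$ of exactly $m$ ranges, evicting a padding range only when a newly added range needs its place. In each update, $j=|X\cap B|$ then changes by at most the number of changes that the algorithm makes.

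Consider a moment at which all copies of $P_A$ and exactly $i$ complete copies of $P_B$ are present, and let $\lambda:=M/(M+i)$. Since $|P|\le2\Delta n$, at most $2\Delta n$ further points are present, and $\mathrm{opt}\le4\Delta n(M+i)$. No solution covers more than $\varepsilon^*\cdot\mathrm{opt}$ points more than $X$ does. Comparing $X$ with $A\setminus S_A$ and with $B\setminus S_B$, and dividing by $M+i$, we obtain
$$\lambda D_A(X)+(1-\lambda)D_B(X)\ \le\ \min(\lambda,1-\lambda)\frac n8+\frac{6\Delta n}{M}\ <\ \min(\lambda,1-\lambda)\frac n8+\frac s4 .$$
Together with (3), this has three consequences.

- When $i=0$, we have $D_A(X)<s$, and so $j<s$.
- When $i=M^2$, we have $\lambda n/8<s/4$ and $1-\lambda>1/2$. Hence $D_B(X)<s$, and so $m-j<s$.
- At every moment in between, $\min(j,m-j)\le n/16+s/4\le n/8$.

Some single insertion therefore takes $j$ from at most $n/8$ to at least $m-n/8$. This needs at least $m-n/4>n/2$ changes. ∎

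We can now state the characterization.

**Theorem 3.2.** *For every hereditary class $\mathcal C$ the following are equivalent.*

(a) *Dynamic Max Cover on $\mathcal C$ admits a SAS.*

(b) *For every $\varepsilon>0$ and all sufficiently large $m$, there is an $(m/2)$-stable $(1+\varepsilon)$-approximation for insertion sequences that are known in advance.*

(c) *For every $\Delta$, the $\Delta$-expanders in $\mathcal C$ have bounded order.*

(d) *For every $\varepsilon\in(0,1]$ and all sufficiently large $m$, there is an $O(1/\varepsilon)$-stable $(1+\varepsilon)$-approximation, where the hidden constant is absolute.*

*Moreover, there is a SAS with stability polynomial in $1/\varepsilon$ if and only if $N(\Delta)$ is bounded by a polynomial in $\Delta$.*

*Proof.* Clearly (a) implies (b). Lemma 3.1 shows that (b) implies (c), and Theorem 2.5 shows that (c) implies (d). Keeping an optimal solution for small $m$ shows that (d) implies (a). The last statement follows from Theorem 2.5 and from the bound $N(\Delta)\le\max\big(16\Delta,\,2k(1/(1000\Delta^2))\big)$ given by Lemma 3.1. ∎

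For segments and other curves this becomes a simple geometric criterion.

**Corollary 3.3.** *Let $\mathcal C$ be a hereditary class of families of curves in the plane in which at most $q$ curves of a family pass through any point, for a constant $q$. Then $\mathcal C$ admits a SAS if and only if its intersection graphs exclude some $K_{t,t}$ as a subgraph. In that case stability $O(1/\varepsilon^2)$ suffices.*

*Proof.* A $K_{t,t}$-free intersection graph of $x$ curves has $O_t(x)$ edges [10], and an intersection graph of curves with $e$ edges has a balanced separator of size $O(\sqrt e)$ [15]. The edges between $A$ and $B$ form an exchange graph, so Corollary 2.7 applies.

Conversely, suppose that every $K_{t,t}$ occurs. Given $n$, take a $K_{t,t}$ with $t>qn^3$, and fix a common point $p_{ab}$ for each of its edges $ab$. Choose $n$ curves from each side at random. There are at most $qt^2$ triples $(a,b,c)$ in which a third curve $c$ contains $p_{ab}$. Each triple is chosen with probability at most $(n/t)^3$, so some choice avoids them all. The points $p_{ab}$ then realize any bipartite graph on the chosen curves. By the example after Definition 2.1, condition (c) fails. ∎

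## 4 From a SAS to a PTAS

In this section $\mathcal R$ is a single family in which every range has a private point. No closure under subfamilies is needed. We may assume that $|\mathcal R|\ge m$. A solution with $m$ ranges is *$b$-locally optimal* if it cannot be improved by replacing at most $b$ of its ranges by at most as many others.

**Proof overview.** Given a large improving swap, we build an insertion sequence on which a stable algorithm has to pass through a smaller one. Then we repeat. The algorithm makes an error each time, so we measure the gain of a swap relative to the number of points involved in it.

**Shrinking a swap.** Fix $P$ and a solution $A$ with $|A|=m$. Assign each point covered by $A$ to one range of $A$ that contains it. For $S\subseteq A$, let $w(S)$ be the number of points assigned to ranges of $S$. For a solution $Y$, let $\mathrm{new}(Y)$ be the number of points covered by $Y$ but not by $A$, and define
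$$d(Y):=|A\setminus Y|,\qquad \mathrm{gain}(Y):=f(Y)-f(A),\qquad \mathrm{vol}(Y):=w(A\setminus Y)+\mathrm{new}(Y).$$
We call $Y$ *improving* if $\mathrm{gain}(Y)>0$. Its *rate* is then $\mathrm{gain}(Y)/\mathrm{vol}(Y)$, which lies in $(0,1]$.

**Lemma 4.1.** *Let $Y$ be improving with rate $\rho$, let $n:=d(Y)$, and let $0<\delta<\rho/25$. Suppose that $\mathcal R$ with budget $n$ admits an $(n/3)$-stable $(1+\delta)$-approximation under insertions. Then there is an improving solution $Z$ with $d(Z)\le2n/3$ and rate greater than $\rho-25\delta$.*

*Proof.* Let $\eta:=\rho-25\delta\in(0,1)$. Put $C:=A\cap Y$, $A':=A\setminus Y$ and $B':=Y\setminus A$, so that $|B'|\le|A'|=n$. Form a weighted multiset from the following points:

- each point of $P$ covered by $A$ but not by $C$, with weight $1$;
- each point of $P$ covered by $Y$ but not by $A$, with weight $1-\eta$;
- a private point of each $R\in A'$, with weight $\eta\, w(\{R\})$.

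Every point of the first kind is assigned to a range of $A'$. So the total weight $W$ satisfies $0<W\le2\,\mathrm{vol}(Y)$. Let $h(X)$ be the weight covered by $X$.

If $X\subseteq\mathcal R$ and $|X|\le n$, then $Z=C\cup X$ is a solution. Let $\ell$ be the number of points of the first kind that $X$ misses. Then
$$\mathrm{gain}(Z)-\eta\,\mathrm{vol}(Z)\ =\ (1-\eta)\,\mathrm{new}(Z)-\ell-\eta\,w(A'\setminus X)\ \ge\ h(X)-h(A'),\tag{4}$$
with equality for $X=B'$. In particular,
$$h(B')-h(A')=25\delta\,\mathrm{vol}(Y).$$
By (4), it suffices to find an $X$ with $|X|\le n$, $|A'\setminus X|\le2n/3$ and $h(X)>h(A')$.

Run the stable algorithm with budget $n$ on the following sequence, where $\Lambda$ is large. In an initial stage, insert $\lfloor\Lambda\omega\rfloor$ copies of each point of weight $\omega$. Then perform $\lceil2\Lambda W/n\rceil$ rounds, each of which inserts one private point of every range of $A'$.

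Between the completion of round $t$ and that of round $t+1$, a family $X$ covers
$$\mathrm{val}(X):=\Lambda h(X)+t\,|A'\cap X|$$
points, up to an error that is bounded independently of $\Lambda$. The number of points never exceeds $3\Lambda W+n$. So from the end of the initial stage onwards, the algorithm's solution $X$ satisfies
$$\mathrm{val}(X)\ \ge\ \max\big(\Lambda h(A')+tn,\ \Lambda h(B')\big)-3\delta\Lambda W-o(\Lambda).\tag{5}$$

Let $\theta:=|A'\setminus X|/n$. At the end of the sequence $tn=2\Lambda W+o(\Lambda)$. If $\theta>2/3$ at that time, then $\mathrm{val}(X)\le\frac53\Lambda W+o(\Lambda)$, which contradicts (5) because $\delta<1/25$. We can therefore consider the first moment, from the end of the initial stage onwards, at which $\theta\le2/3$.

If this moment is the end of the initial stage, then $t=0$, and (5) gives $h(X)\ge h(B')-3\delta W-o(1)$. Otherwise $\theta>1/3$ by stability. In that case we bound the maximum in (5) from below by the average of its two terms with weights $1-\theta$ and $\theta$. The terms containing $t$ cancel, which leaves
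$$h(X)\ge(1-\theta)h(A')+\theta h(B')-3\delta W-o(1).$$
In both cases
$$h(X)-h(A')\ \ge\ \left(\tfrac{25}{3}-6\right)\delta\,\mathrm{vol}(Y)-o(1),$$
and this is positive for large $\Lambda$. ∎

**Theorem 4.2.** *Let every range of $\mathcal R$ have a private point, let $0<\varepsilon\le1$, and let $b\ge1$ be an integer. Let $\delta(\cdot)$ be a positive non-increasing function such that, for every budget $n>b$, the family $\mathcal R$ admits an $(n/3)$-stable $(1+\delta(n))$-approximation under insertions. If*
$$\sum_{i\ge0}\delta\big((3/2)^ib\big)<\varepsilon/75,$$
*then every $b$-locally optimal solution, for any $P$ and $m$, is a $(1+\varepsilon)$-approximation.*

*Proof.* Suppose that $f(Y)>(1+\varepsilon)f(A)$ for a solution $Y$. Since $\mathrm{vol}(Y)\le f(A)+f(Y)$, the rate of $Y$ is at least $\varepsilon/(2+\varepsilon)\ge\varepsilon/3$.

Apply Lemma 4.1 repeatedly while $d(Y)>b$. At any stage, the values of $d$ met so far, listed from the current one backwards, exceed $b,\frac32b,(\frac32)^2b,\dots$. The total decrease in rate, including that of the current application, is therefore less than $25\cdot\varepsilon/75=\varepsilon/3$. Hence the lemma remains applicable. We end with an improving solution that has $d\le b$, so $A$ is not $b$-locally optimal. ∎

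**Corollary 4.3.** *Let $\mathcal C$ be a class of families in which every range has a private point, and suppose that $\mathcal C$ admits a SAS with stability $k(\varepsilon)$. Then every $b$-locally optimal solution is a $(1+\varepsilon)$-approximation, where*

(i) *$b=O(1/\varepsilon^a)$ if $k(\varepsilon)=O(1/\varepsilon^a)$ for a constant $a>0$;*

(ii) *$b=2^{O(1/\varepsilon^{a/(1-a)})}$ if $k(\varepsilon)=2^{O(1/\varepsilon^a)}$ for a constant $0<a<1$.*

*In both cases Max Cover on $\mathcal C$ has a PTAS, and also a $2b$-stable SAS with polynomial update time.*

*Proof.* In case (i) we can take $\delta(n)=O(n^{-1/a})$, and the sum in Theorem 4.2 is $O(b^{-1/a})$. In case (ii) we can take $\delta(n)=O((\log n)^{-1/a})$, and the sum is $O((\log b)^{1-1/a})$. This gives the stated values of $b$. Local search makes at most $|P|$ improvements, each found among $|\mathcal R|^{O(b)}$ candidates, so it is a PTAS.

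For the dynamic algorithm we proceed as in [4]: after each update we make one improving swap of size at most $b$, if there is one. If there is none, the solution is a $(1+\varepsilon)$-approximation. Otherwise the swap gains a point, which compensates for the update. ∎

The last argument applies to any class for which local search succeeds. So, with private points, stability $O(1/\varepsilon^a)$ is attainable *if and only if* swaps of size $O(1/\varepsilon^a)$ suffice.

## 5 Non-existence of PTAS for a class with a SAS

Fix $a>1$. Logarithms in this section are to base 2. The *expansion* of a graph with $t$ vertices is the minimum, over vertex sets $S$ with $1\le|S|\le t/2$, of the number of edges leaving $S$ divided by $|S|$.

**The class.** Let $D$ be a constant, chosen below. Let $\mathcal G$ consist of the graphs of maximum degree at most $D$ in which every subgraph with $t\ge4$ vertices has expansion at most $8D(\log t)^{-1/a}$. For $H\in\mathcal G$, take $V(H)\cup E(H)$ as the ground set, and give each vertex $v$ the range consisting of $v$ and its incident edges. Let $\mathcal C_a$ consist of these families and their subfamilies. It is hereditary, and every range has a private point.

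**Lemma 5.1.** *The class $\mathcal C_a$ admits a SAS with stability $2^{O(1/\varepsilon^a)}$.*

*Proof.* Consider a subgraph of some $H\in\mathcal G$ with $x\ge6$ vertices. While more than $2x/3$ vertices remain, cut off a set that attains the expansion of the remaining graph. At the end, the remaining part and the union of the parts cut off have at most $2x/3$ vertices each. At most $8Dx(\log(2x/3))^{-1/a}$ edges join them, and one endpoint of each forms a separator. The edges of $H$ between two disjoint families form an exchange graph, so Corollary 2.7 applies. ∎

**The reduction.** Let $\mathrm{mc}(G)$ be the largest fraction of the edges of $G$ that lie in a cut. There is a constant $\gamma\in(0,1)$ for which it is NP-hard to estimate $\mathrm{mc}(G)$ within additive error $3\gamma$ on cubic graphs [1, 7]. Set
$$L:=\lceil2/\gamma^2\rceil,\qquad D:=\lceil120L/\gamma\rceil.$$
Let $G$ be a cubic graph with $n$ vertices, where $n$ is large, and put
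$$\tau:=(\log n)^{a/(a-1)},\qquad r:=\lceil\tau^6\rceil,\qquad \nu:=n^r.$$

The Cartesian power $G^r$ has vertex set $V(G)^r$. Two tuples are adjacent if they differ in exactly one coordinate and their entries there are adjacent in $G$. The edges of $G^r$ are partitioned into copies of $G$, so $\mathrm{mc}(G^r)\le\mathrm{mc}(G)$. Adding up an optimal 2-coloring of $G$ over the coordinates, modulo 2, shows that equality holds.

Keep each edge of $G^r$ independently with probability $L/r$. The expected number of kept edges is $\mu:=3L\nu/2$. In the resulting graph, delete every edge that has an endpoint of degree more than $D$ or lies on a cycle of length at most $r^{1/3}$. Call the result $H$.

**Lemma 5.2.** *The graph $H$ always lies in $\mathcal G$. With probability at least $2/3$, the size of its maximum cut differs from $\mu\cdot\mathrm{mc}(G)$ by at most $2\gamma\mu$.*

*Proof.* We start with the second statement. By the Chernoff bound, the number of kept edges in a fixed cut deviates from its mean by more than $\gamma\mu$ with probability at most $2e^{-\gamma^2\mu/3}\le2e^{-\nu}$. With probability $1-o(1)$ this happens for none of the $2^\nu$ cuts.

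Now condition on an edge $e$ being kept. By Markov's inequality, $e$ has an endpoint of degree more than $D$ with probability at most $6L/D\le\gamma/20$. A cycle of length $\ell$ changes at most $\ell/2$ coordinates, since a coordinate that changes does so at least twice. Hence $e$ lies on at most $r^{\ell/2-1}(3\ell/2)^{\ell-1}$ cycles of length $\ell$ in $G^r$. The expected number of these cycles that are kept is at most
$$r^{-1/2}\left(\frac{3\ell L}{2\sqrt r}\right)^{\ell-1}.$$
For large $n$, the sum over $3\le\ell\le r^{1/3}$ is at most $r^{-1/2}\le\gamma/20$. So we delete at most $\gamma\mu/10$ edges in expectation, and at most $\gamma\mu$ edges with probability at least $9/10$. The second statement follows.

For the first statement, let $F$ be a subgraph of $H$ with $t\ge4$ vertices and expansion $\phi>0$. We distinguish two cases.

*Case 1: $\log t\ge\tau$.* Encode each vertex $x$ of $F$ by $nr$ bits, one for each statement "$x_i=v$". For each bit, consider the vertices of $F$ that take its minority value. At least $\phi$ edges per vertex leave this set. An edge changes exactly two bits, so the sizes of these sets sum to at most $Dt/\phi$. At least half of the vertices thus differ from the majority string in at most $2D/\phi$ bits. It follows that $t/2\le(nr+1)^{2D/\phi}$, and so
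$$\phi\ \le\ \frac{4D\log(nr+1)}{\log t}\ \le\ \frac{8D\log n}{\log t}\ \le\ 8D(\log t)^{-1/a}.$$
The last step uses $\log n=\tau^{1-1/a}\le(\log t)^{1-1/a}$.

*Case 2: $\log t<\tau$.* The graph $F$ is connected because $\phi>0$. If $F$ is a tree, the largest branch at a centroid shows that $\phi\le D/(t-1)\le D/\log t$. Otherwise $F$ has a cycle. A ball in $F$ with at most $t/2$ vertices grows by a factor of at least $1+\phi/D\ge2^{\phi/D}$ when its radius increases by one. So every ball of radius $\lfloor(D/\phi)\log t\rfloor$ has more than $t/2$ vertices. The diameter of $F$ is thus at most $2(D/\phi)\log t$, and its girth is at most $5(D/\phi)\log t$. The girth exceeds $r^{1/3}\ge\tau^2>(\log t)^2$, and therefore $\phi\le5D/\log t$. Both bounds are at most $8D(\log t)^{-1/a}$. ∎

**Theorem 5.3.** *For every $a>1$ there is a hereditary class with private points that admits a SAS with stability $2^{O(1/\varepsilon^a)}$, but on which Max Cover has no PTAS unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\mathrm{polylog}\,n})$.*

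*Proof.* We use $\mathcal C_a$, whose SAS is given by Lemma 5.1. The union of two disjoint copies of $H$ lies in $\mathcal G$, because a subgraph that meets both copies has expansion zero. Take its family of ranges with budget $m=\nu$. Let $P$ contain each edge twice, and each vertex $v$ exactly $D-\deg(v)$ times.

The ranges of a vertex set $X$ cover $D|X|+\mathrm{cut}(X)$ points, where $\mathrm{cut}(X)$ counts the edges leaving $X$. We can take one side of a maximum cut in the first copy and the other side in the second copy. Hence
$$\mathrm{opt}=D\nu+2\,\mathrm{maxcut}(H)=O(\mu).$$
A PTAS, run with a sufficiently small constant $\varepsilon$, therefore determines $\mathrm{maxcut}(H)$ within $\gamma\mu$. By Lemma 5.2, this estimates $\mathrm{mc}(G)$ within $3\gamma$ with probability at least $2/3$. The total time is $\nu^{O(1)}=2^{\mathrm{polylog}\,n}$. ∎

## References

1. P. Alimonti and V. Kann. Some APX-completeness results for cubic graphs. *Theoret. Comput. Sci.*, 2000.
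2. N. Anari and T.-D. Vuong. From sampling to optimization on discrete domains with applications to determinant maximization. arXiv:2102.05347.
3. A. Banik, R. Raman and S. Ray. Geometric optimization parameterized by piercing complexity. arXiv:2609.30829.
4. M. de Berg and A. Sadhukhan. On stable approximation algorithms for geometric coverage problems. arXiv:2412.13357.
5. M. de Berg, A. Sadhukhan and F. Spieksma. Stable approximation algorithms for the dynamic broadcast range-assignment problem. *SWAT*, 2022.
6. M. de Berg, A. Sadhukhan and F. Spieksma. Stable approximation algorithms for dominating set and independent set. *APPROX*, 2023. arXiv:2412.13358.
7. P. Berman and M. Karpinski. On some tighter inapproximability results. *ICALP*, 1999.
8. S. Chaplick, M. De, A. Ravsky and J. Spoerhase. Approximation schemes for geometric coverage problems. *ESA*, 2018.
9. P. Dütting, F. Fusco, S. Lattanzi, A. Norouzi-Fard, O. Svensson and M. Zadimoghaddam. The cost of consistency: submodular maximization with constant recourse. arXiv:2412.02492.
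10. J. Fox and J. Pach. A separator theorem for string graphs and its applications. *Combin. Probab. Comput.*, 2010.
11. D. Gamarnik. The overlap gap property: a topological barrier to optimizing over random structures. *PNAS*, 2021.
12. F. Gul and E. Stacchetti. Walrasian equilibrium with gross substitutes. *J. Econom. Theory*, 1999.
13. C. R. Hobby and J. R. Rice. A moment problem in $L_1$ approximation. *Proc. Amer. Math. Soc.*, 1965.
14. R. Kannan, S. Vempala and A. Vetta. On clusterings: good, bad and spectral. *J. ACM*, 2004.
15. J. R. Lee. Separators in region intersection graphs. *ITCS*, 2017.
16. R. Levi, G. Moshkovitz, D. Ron, R. Rubinfeld and A. Shapira. Constructing near spanning trees with few local inspections. arXiv:1502.00413.
17. A. McGregor and H. T. Vu. Better streaming algorithms for the maximum coverage problem. *ICDT*, 2017.
18. G. Moshkovitz and A. Shapira. Decomposing a graph into expanding subgraphs. *SODA*, 2015.
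19. N. H. Mustafa and S. Ray. Improved results on geometric hitting set problems. *Discrete Comput. Geom.*, 2010.
20. R. Raman and S. Ray. Constructing planar support for non-piercing regions. *Discrete Comput. Geom.*, 2020.
21. N. Solomon and S. Solomon. A generalized matching reconfiguration problem. *ITCS*, 2021.
22. S. Solomon and A. Uzrad. Dynamic set cover with worst-case recourse. arXiv:2511.07354.

## A Missing proofs from Section 2

*Proof of Lemma 2.2.* By (1), every solution has at most $(1+\varepsilon)n\le m$ ranges. Consider a phase, and let $v',L'$ be the parameters of the previous phase, with $v'=0$ and $L'=1$ for the first phase. An update changes the optimum, and also the difference between the values of any two solutions, by at most one. The solution $A$ was optimal for budget $n$ exactly $L'$ updates ago. Hence $v'\le v+L'$ and $f(A)\ge v-L'$. Since $L'\le\max(1,\varepsilon v')$, we also get $L'\le\max(1,2\varepsilon v)$.

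Minimality gives $|A|\le v'$ and $|B|\le v$, so the transition has at most $3v+1$ steps. As $L\ge\max(1,\varepsilon v/2)$, a batch has at most $6/\varepsilon+2$ steps.

Let $v(t)$ be the optimum for budget $n$ at a time $t$ in the phase. If $L=1$, the algorithm covers $v(t)$ points. Otherwise $\varepsilon v\ge2$, and so $L'\le2\varepsilon v$. Since $f(A\cup B)\le2v$, every member of the transition covers at least $v-10\varepsilon v$ points at the start of the phase. Fewer than $\varepsilon v$ further updates occur in the phase. So $v(t)\ge(1-\varepsilon)v$, and the algorithm covers at least $v(t)-11\varepsilon v\ge(1-12\varepsilon)v(t)$ points.

Finally, a random choice of $n$ out of $m$ ranges retains at least an $n/m$ fraction of their coverage in expectation. Hence $\mathrm{opt}\le(m/n)v(t)\le(1+\varepsilon)^2v(t)$. The approximation ratio is at most $(1+\varepsilon)^2/(1-12\varepsilon)\le1+20\varepsilon$. ∎

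*Proof of Lemma 2.6.* Assign each point that is covered by exactly one of $A$ and $B$ to a range containing it. Let $u(X)$ be the number of points assigned to ranges of $X$, and let $c$ be the number of points covered by both families. Every vertex cover $X$ of the exchange graph has $f(X)\ge c+u(X)$, with equality for $A$ and $B$. It thus suffices to prove the following claim.

*For every $s$-separable bipartite graph with sides $A,B$, with $x$ vertices, and with non-negative vertex weights $u$, there is a transition consisting of vertex covers $X$ such that $u(X)\ge\min(u(A),u(B))$ and $|X|\le\max(|A|,|B|)+E(x)$, where $E(x)=O(s(x))$.*

Order the vertices $v_1,\dots,v_x$ by listing a separator first and then, recursively, the two parts. Let $S_i$ be the union of the separators of all recursive calls whose graph contains $v_i$. Then $v_i\in S_i$, and $|S_i|=O(s(x))$ because the bounds on the separator sizes decrease geometrically. Moreover, $S_i$ meets every edge $v_jv_l$ with $j\le i\le l$. Indeed, the deepest call that contains both endpoints also contains $v_i$, and one of the endpoints lies in its separator.

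The Hobby–Rice theorem [13] states that, for any three integrable functions on an interval, one can cut the interval in at most three places and divide the pieces into two groups over which each function has equal integrals. Represent $v_i$ by $[i-1,i]$, and let $\sigma$ be $1$ on $B$ and $-1$ on $A$. Apply the theorem to the step functions $1$, $\sigma$ and $\sigma u$. For each cut, choose an $i$ such that $[i-1,i]$ contains it, and let $S$ be the union of the corresponding sets $S_i$. The vertices outside $S$ fall into two sets $V_1,V_2$ according to their group. Each has at most $x/2$ vertices, and no edge joins them.

Consider the fractional family made of the part of $B$ in the first group and the part of $A$ in the second. It has size $(|A|+|B|)/2$ and weight $(u(A)+u(B))/2$. Hence
$$Z:=S\cup(B\cap V_1)\cup(A\cap V_2)$$
has weight at least $\min(u(A),u(B))$ and size at most $\max(|A|,|B|)+|S|$. The same bounds hold for $A\cup S$ and $B\cup S$.

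We go from $A$ to $A\cup S$ by additions, then to $Z$ by induction on $V_1$, then to $B\cup S$ by induction on $V_2$, and finally to $B$ by removals. Every member is a vertex cover of the required weight. The excess in size satisfies $E(x)\le O(s(x))+E(\lfloor x/2\rfloor)$ with $E(0)=0$, and so $E(x)=O(s(x))$. ∎

## B A SAS where local search fails

For a graph $G$, take the incident vertex–edge pairs $(v,e)$ as the ground set. Each vertex and each edge defines the range of the pairs in which it occurs. Let $\mathcal S$ consist of these families, over all graphs, and their subfamilies. The intersection graphs of $\mathcal S$ include every once-subdivided expander graph.

**Proposition B.1.** *The class $\mathcal S$ admits a SAS with stability polynomial in $1/\varepsilon$. For every $b$, however, it has an instance in which a $b$-locally optimal solution covers only $\frac45\,\mathrm{opt}$ points.*

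*Proof.* Let $(A,B,P)$ be a $\Delta$-expander of order $n$ in $\mathcal S$. Let $\Gamma$ be the exchange graph that joins intersecting ranges of $A$ and $B$. A cycle of $\Gamma$ alternates between vertex ranges and edge ranges, so all its edge ranges lie on one side, say $B$. Replacing them in $B$ by the vertex ranges of the cycle preserves the size and uncovers no point. By Definition 2.1(ii), the result must be $A$. Since edge ranges have degree at most two, $\Gamma$ is then this cycle.

Hence $\Gamma$ is a forest or a cycle, and Lemma 2.6 applies with $s(x)=O(\sqrt x)$. Take a member of the resulting transition that has exactly $\lfloor n/2\rfloor$ ranges of $B$. Bring its size to $n$, either by adding ranges of $A$ or by removing $O(\sqrt n)$ of them. This loses $O(\Delta\sqrt n)$ points, so Definition 2.1(ii) gives $\lfloor n/2\rfloor=O(\Delta\sqrt n)$. Thus $N(\Delta)=O(\Delta^2)$, and Theorem 3.2 gives the SAS.

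For the second statement, let $G$ consist of a 4-regular graph with $h$ vertices and girth greater than $b$, together with $h$ isolated edges. Let $P$ contain the $4h$ pairs of the regular part and one pair from each isolated edge, and let $m=2h$. The optimum is $5h$. The $2h$ edge ranges of the regular part cover $4h$ points.

Suppose that a swap removes $j$ of these edge ranges, where $1\le j\le b$, and adds $i$ vertex ranges of the regular part. The removed edges form a forest, so they have at least $j+1$ endpoints. The swap therefore loses at least $j+1-i$ points and gains at most $j-i$. Hence the solution is $b$-locally optimal. ∎
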